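\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb Z}

\title{A Short Proof That the Irrationality Measure of $\pi$ Is Less Than $7.1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, checkable by hand, of
\[
  \mu(\pi)<7.1,
\]
and hence of Bai's bound $\mu(\pi)<7.101862832357$.  The linear forms come
from an integrand found by Moor and Rieck.  We control the powers of $2$ in
their denominators by truncating one Taylor series, and we bound the
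integrand on a circular arc by completing squares.  No primes are removed
from the least common multiple, no saddle point is located, and no computer
calculation is used.  Sharper bounds are known; the contribution is the
proof.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:introduction}

The irrationality measure $\mu(\theta)$ of an irrational real number
$\theta$ is the supremum of the exponents $\nu$ such that
\[
  \left|\theta-\frac pq\right|<q^{-\nu}
\]
has integer solutions with arbitrarily large $q$.  Contour integrals of
rational functions led Hata \cite{hata} to $\mu(\pi)\leq8.0160\ldots$,
Salikhov \cite{salikhov} to $7.6063\ldots$, and Zeilberger and Zudilin
\cite{zz} to $7.1032\ldots$.  Bai \cite{bai} varied the exponents in the
last construction and reached $7.101862832357$.  Two stronger results have
appeared since.  OpenAI \cite{openai} proved $\mu(\pi)=2$ by a determinant
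argument, which rests on an interpolation theorem in many variables
obtained from blow-ups and Serre vanishing.  Moor and Rieck
\cite{moor-rieck} proved $\mu(\pi)\leq6.0446$ with a new integrand.  Their
proof, like Bai's, removes primes from a least common multiple and relies
on a computed certificate for a contour through or near a complex saddle
point.

We work with the Moor--Rieck function
\begin{equation}\label{eq:f}
 f(z)=\frac{(z-1)^5(z-2)^5(z^2-2z+2)^3}{(z^3-2z)^4}
     =\frac{(w-3)^5(w-2)^3}{(w^2-8)^2},
 \qquad w=z+\frac2z,
\end{equation}
and with the integrals
\begin{equation}\label{eq:J}
 J_n=\im\int_1^{1+i}f(z)^n\,\frac{dz}{z}\qquad(n\geq1)
\end{equation}
along the straight segment.  They are linear forms in $1$ and $\pi$, and
they give the following estimate.

\begin{theorem}[Main bound]\label{thm:main}
One has $\mu(\pi)<7.1$.  In particular, $\mu(\pi)<7.101862832357$.
\end{theorem}

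Besides the integrand, we take from \cite{moor-rieck} the symmetry that
kills two residues, the use of partial fractions at odd primes, and the
positivity argument for the coefficient of $\pi$.  Moor and Rieck also
remark that their method yields $6.747$ when no primes are removed.  Two
substantial steps remain in that variant: an analysis of the prime $2$
through a M\"obius substitution and a family of elementary primitives, and
a contour estimate certified by $99$ rational numbers kept in a separate
file.  The new parts of this paper replace these two steps.
Lemma~\ref{lem:second} deals with the prime $2$ by observing that the
numerator of a rational primitive can be read from a truncated Taylor
series.  Lemma~\ref{lem:ray} deals with the contour by choosing a ray on
which the required inequality takes a few lines.  The devices of combining
two denominator estimates and of lifting a circular arc from a quotient
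variable both occur in \cite{bai}, the former following \cite{zz}.  The
final Diophantine lemma is Hata's, and we include a short proof.

Section~\ref{sec:arithmetic} constructs the integer linear forms,
Section~\ref{sec:rates} estimates their size, and
Section~\ref{sec:measure} deduces the theorem.  Apart from basic complex
analysis we use three classical facts: the irrationality of $\pi$; the
prime number theorem in the form
\begin{equation}\label{eq:pnt}
 \log d_m\sim m,\qquad d_m=\lcm(1,2,\ldots,m);
\end{equation}
and Fekete's lemma, by which $a_n/n\to\sup_k a_k/k$ for a real sequence
with $a_{m+n}\geq a_m+a_n$.

As to scope, Theorem~\ref{thm:main} contains the bound for $\mu(\pi)$ in
\cite{bai}, but is weaker than those in \cite{moor-rieck,openai}.  The
evaluation and local minimization of an auxiliary function in \cite{bai}
concern the family of integrals used there and play no part here.

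\section{The integrand and its arithmetic}\label{sec:arithmetic}

\subsection{The residues and the primitive}

Let $c_n$ be the constant term in the Laurent expansion of $f^n$ at $0$.
By \eqref{eq:f},
\begin{equation}\label{eq:positive}
 f(-2\zeta)=
 \frac{(1+\zeta)^5(1+2\zeta)^5(1+2\zeta+2\zeta^2)^3}
      {\zeta^4(1-2\zeta^2)^4}.
\end{equation}
This Laurent series in $\zeta$ has nonnegative integer coefficients and a
positive constant term.  Hence $c_n$ is a positive integer.

The function $f(z)^n/z$ has a polynomial part of degree $4n-1$, a pole of
order $4n+1$ at $0$ with residue $c_n$, and poles of order $4n$ at
$\pm\sqrt2$.  The involution $z\mapsto2/z$ fixes $\pm\sqrt2$ and changes
the sign of the form $f^n\,dz/z$.  The residues at $\pm\sqrt2$ therefore
equal their own negatives, and vanish.

Put $A=\Z[i,1/\sqrt2]$.  The differences of the three finite poles are
units of $A$, and the denominator in \eqref{eq:f} is monic.  So the
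partial-fraction coefficients of $f(z)^n/z$ lie in $A$; they are also
real.  Integrating term by term, we obtain
\begin{equation}\label{eq:G}
 \frac{f(z)^n-c_n}{z}=G_n'(z),\qquad
 G_n(z)=\sum_{k=1}^{4n}\frac1k\Biggl(a_kz^k+
 \sum_{\alpha\in\{0,\pm\sqrt2\}}\frac{b_{\alpha,k}}{(z-\alpha)^k}\Biggr),
\end{equation}
with real $a_k,b_{\alpha,k}\in A$.  Since $G_n(1)$ is real and
$\arg(1+i)=\pi/4$,
\begin{equation}\label{eq:form}
 J_n=u_n+\frac{c_n}{4}\,\pi,\qquad
 u_n=\im G_n(1+i)=\frac{G_n(1+i)-G_n(1-i)}{2i}.
\end{equation}
The same computation shows that the segment in \eqref{eq:J} may be replaced
by any smooth path from $1$ to $1+i$ in the closed upper half-plane that
avoids the poles.

\subsection{Two denominators}

Both estimates for $u_n$ start from the identity
\begin{equation}\label{eq:division}
 z^3-2z=(z+2)(z^2-2z+2)-4.
\end{equation}
The first is good at odd primes.  The second is wasteful at odd primes, but
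good at $2$.

\begin{lemma}[Odd primes]\label{lem:first}
One has $d_{4n}u_n\in A$.
\end{lemma}

\begin{proof}
At $z=1\pm i$ the product of the three numbers $z-\alpha$ is $-4$, by
\eqref{eq:division}.  Each is therefore a unit of $A$, and \eqref{eq:G}
gives $d_{4n}G_n(1\pm i)\in A$.  Now use \eqref{eq:form}.
\end{proof}

\begin{lemma}[The prime $2$]\label{lem:second}
One has $2d_{16n}u_n\in\Z$.
\end{lemma}

\begin{proof}
Put $z=1-i+2i\xi$, so that $\xi=0$ and $\xi=1$ correspond to $1-i$ and
$1+i$.  Then $z^2-2z+2=4\xi(1-\xi)$, and \eqref{eq:division} becomes
\[
 z^3-2z=-4E(\xi),\qquad E(\xi)=1-(z+2)\,\xi(1-\xi).
\]
Here $E\in\Z[i][\xi]$ is a cubic with $E(0)=E(1)=1$.  Also
$(z-2)^4=-4(1-(1+i)\xi)^4$.  Consequently
\[
 f=-\frac{(z-1)^5(z-2)\,(1-(1+i)\xi)^4\,\xi^3(1-\xi)^3}{E(\xi)^4},
 \qquad
 \frac1z\frac{dz}{d\xi}=\frac{i-1}{1-(1-i)\xi},
\]
and both functions expand in $\Z[i][[\xi]]$.  As $c_n\in\Z$, the first
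equation in \eqref{eq:G} gives
\[
 g(\xi):=G_n(z)-G_n(1-i)=\sum_{k\geq1}\frac{g_k}{k}\,\xi^k,
 \qquad g_k\in\Z[i],
\]
near $\xi=0$.  The second equation in \eqref{eq:G} shows that
$B=E^{4n}g$ is a polynomial in $\xi$ of degree at most $12n+4n=16n$.  Its
coefficients thus involve only the terms of the series with $k\leq16n$, so
$d_{16n}B\in\Z[i][\xi]$.  Finally $B(1)=g(1)=2iu_n$, and $u_n$ is real.
\end{proof}

\begin{proposition}[Integer linear forms]\label{prop:forms}
The numbers $U_n=8d_{4n}u_n$ and $V_n=2d_{4n}c_n$ are integers, $V_n>0$,
and
\begin{equation}\label{eq:integer-form}
 \boxed{8d_{4n}J_n=U_n+V_n\pi.}
\end{equation}
\end{proposition}

\begin{proof}
Only $U_n\in\Z$ needs proof.  By Lemma~\ref{lem:second}, $U_n$ is
rational, and its denominator is odd because $8d_{4n}$ and $2d_{16n}$
contain the same power of $2$.  By Lemma~\ref{lem:first}, some power of
$2$ times $U_n$ is an algebraic integer, so that denominator is a power of
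$2$.  Hence it is $1$.
\end{proof}

\section{Growth of the coefficient and decay of the integral}
\label{sec:rates}

\subsection{The coefficient of \texorpdfstring{$\pi$}{pi}}

\begin{proposition}[Growth]\label{prop:growth}
The limit $r=\lim_{n\to\infty}n^{-1}\log c_n$ exists, and
\[
 0\leq r\leq\log\frac{3^{10}\,2^5}{7^2}.
\]
\end{proposition}

\begin{proof}
The coefficients in \eqref{eq:positive} are nonnegative, so
$c_{m+n}\geq c_mc_n$, and $c_n\leq f(z)^n$ for $-\sqrt2<z<0$.  Take
$z=\sqrt7-3$.  Then $w=-6$ and $f(z)=9^5\,8^3/28^2=3^{10}\,2^5/7^2$.
Fekete's lemma, applied to $\log c_n\geq0$, completes the proof.
\end{proof}

\subsection{A ray on which the integrand is small}

We send the zeros $w=2$ and $w=3$ of $f$ to $0$ and $\infty$ by putting
$x=(w-2)/(3-w)$.  Then
\begin{equation}\label{eq:x}
 w=3-\frac1{1+x},\qquad
 w^2-8=\frac{x^2-4x-4}{(1+x)^2},\qquad
 f=-\frac{x^3}{(1+x)^4(x^2-4x-4)^2}.
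\end{equation}

\begin{lemma}[Bound on a ray]\label{lem:ray}
If $x=t(3-i\sqrt7)/4$ with $t>0$, then $|f|<1/600$.
\end{lemma}

\begin{proof}
We have $|x|=t$, $\re x=3t/4$ and $\re x^2=t^2/8$.  Therefore
\begin{align*}
 \frac{|1+x|^4}{t^2}
 &=\Bigl(t+\frac32+\frac1t\Bigr)^2
  =7\Bigl(t-\frac14+\frac1t\Bigr)+\Bigl(t-2+\frac1t\Bigr)^2,\\
 |x^2-4x-4|^2
 &=t^4-6t^3+15t^2+24t+16
  =10(4t+1)+(t-1)^2\bigl((t-2)^2+2\bigr).
\end{align*}
On each line, drop the last term, which is nonnegative.  Using
$t^{-2}\geq2t^{-1}-1$ and then the inequality of arithmetic and geometric
means, we get from \eqref{eq:x}
\begin{align*}
 \frac1{|f|}
 &\geq70\Bigl(t-\frac14+\frac1t\Bigr)\Bigl(4+\frac1t\Bigr)
  =70\Bigl(4t+\frac{15}{4t}+\frac1{t^2}\Bigr)\\
 &\geq70\Bigl(4t+\frac{23}{4t}-1\Bigr)
  \geq70\bigl(2\sqrt{23}-1\bigr).
\end{align*}
This exceeds $600$, because $14^2\cdot23=4508>4489=67^2$.
\end{proof}

\begin{proposition}[Decay]\label{prop:decay}
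There is a constant $C$ such that $|J_n|\leq C\cdot600^{-n}$ for all
$n\geq1$.
\end{proposition}

\begin{proof}
By \eqref{eq:x}, the ray of Lemma~\ref{lem:ray} corresponds to a circular
arc from $w=2$ to $w=3$ whose interior lies in $\im w<0$.  For such $w$,
the two roots of $z^2-wz+2$ are nonreal and have product $2$.  Exactly one
of them has $\im z>0$, and it satisfies $|z|<\sqrt2$, since
$\im w=(1-2|z|^{-2})\im z$.  The closed arc avoids the branch points
$w=\pm2\sqrt2$, so this root traces a path $\gamma$ that is smooth up to
its endpoints and avoids $0$ and $\pm\sqrt2$.  The endpoint over $w=2$ is
$1+i$, as $\im z\geq0$, and the endpoint over $w=3$ is $1$, as
$|z|\leq\sqrt2$.

By the remark after \eqref{eq:form}, we may compute $J_n$ along $\gamma$.
There $|f|\leq1/600$, so $C=\int_\gamma|dz|/|z|$ will do.
\end{proof}

\section{From the linear forms to the bound}\label{sec:measure}

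\subsection{Hata's lemma}

The next statement is \cite[Remark~2.1]{hata}.

\begin{lemma}[Hata]\label{lem:hata}
Let $\theta$ be irrational and $\sigma,\tau>0$.  Suppose that integers
$U_n$ and $V_n>0$ satisfy
\[
 V_n=e^{\sigma n+o(n)},\qquad |U_n+V_n\theta|\leq e^{-\tau n+o(n)}.
\]
Then $\mu(\theta)\leq1+\sigma/\tau$.
\end{lemma}

\begin{proof}
Otherwise there are $\lambda>\sigma/\tau$ and pairs $(p,q)$ with
$q\to\infty$ such that $\delta=|q\theta-p|$ satisfies
$0<\delta<q^{-\lambda}$.  For each pair with $q$ large, let $n$ be the
largest index with $V_n\delta\leq1/2$.  Then $n\to\infty$, and
$V_n\delta\leq1/2<V_{n+1}\delta$ gives
\[
 \delta=e^{-\sigma n+o(n)},\qquad V_n\delta=e^{o(n)}.
\]
On the other hand, $q<\delta^{-1/\lambda}$ gives
\[
 q\,|U_n+V_n\theta|\leq e^{-(\tau-\sigma/\lambda)n+o(n)}.
\]
So eventually $q\,|U_n+V_n\theta|<V_n\delta\leq1/2$.  The integer
\[
 qU_n+pV_n=q(U_n+V_n\theta)-V_n(q\theta-p)
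\]
then has absolute value strictly between $0$ and $1$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take the forms \eqref{eq:integer-form}.  By \eqref{eq:pnt} and
Propositions~\ref{prop:growth} and~\ref{prop:decay}, they satisfy the
hypotheses of Lemma~\ref{lem:hata} with $\theta=\pi$, $\sigma=4+r$ and
$\tau=\log600-4$.  The values $\log2=0.693\ldots$, $\log3=1.098\ldots$,
$\log5=1.609\ldots$ and $\log7=1.945\ldots$ give
\begin{align*}
 \sigma&<4+10(1.099)+5(0.694)-2(1.945)=14.57,\\
 \tau&>3(0.693)+1.098+2(1.609)-4=2.395.
\end{align*}
Since $6.1\cdot2.395>14.6$, we conclude that
\[
 \boxed{\mu(\pi)\leq1+\frac\sigma\tau<7.1.}
\]
This proves Theorem~\ref{thm:main}.\qed

\end{document}
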